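\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\textrm{d}}
\newcommand{\e}{\textrm{e}}
\newcommand{\SU}{\mathop{\rm SU}}
\newcommand{\SO}{\mathop{\rm SO}}
\newcommand{\vol}{\textrm{vol}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Smooth Lifshitz backgrounds\\[2mm] from 10d and 11d supergravity}

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}
\small We construct Lifshitz compactifications with smooth internal
spaces and without brane or orientifold sources. In massive IIA
supergravity we find a static direct product
Li$_4\times S^3\times S^3$ with constant dilaton and
$z=(5+\sqrt{73})/4$. This shows that the known nogo result for
$\SU(3)$-structure manifolds fails once the torsion class $W_3$ is
allowed. In 11-dimensional supergravity we find Li$_4$ and Li$_5$
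solutions, in closed form, for every $z\geq1$. They describe M5-branes
wrapped on a Sol manifold and on a Riemann surface. In both cases we
prove that, for a dense set of exponents in $[1,\infty)$, the internal
space is a compact manifold with quantised fluxes and arbitrarily
small curvature.
\end{quotation}

\section{Introduction}

Lifshitz spacetimes \cite{KLM,KL} are the proposed gravity duals of
critical points with the scaling $t\to\Lambda^z t$,
$\vec x\to\Lambda\vec x$. We write Li$_{d+2}$ for the geometry dual to
a system in $d$ spatial dimensions. In gravity coupled to a massive
vector any $z\geq 1$ is obtained by choosing the mass \cite{Taylor}.
In string theory the mass cannot be chosen, and one has to ask which
pairs $(d,z)$ actually occur.

The first answers were negative. Li, Nishioka and Takayanagi
\cite{LNT} excluded several classes of flux compactifications.
Bl{\aa}b\"ack, Danielsson and Van Riet \cite{BDV} then excluded static
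Li$_4$ solutions of massive IIA supergravity for a 19-parameter Ansatz
on $\SU(3)$-structure manifolds with torsion classes $W_1$ and $W_2$.

Solutions were found soon afterwards (see also the schematic
constructions of \cite{HPST}). Null deformations of AdS give $z=2$
\cite{BN,DG,CF}, also in massive IIA \cite{Singh}. Reference
\cite{DGKV} found a smooth Li$_4$ solution with $z\approx39$ from
M5-branes on a hyperbolic 3-manifold. Reference \cite{LL} found further
isolated exponents in maximal gauged supergravities, among them an
Li$_5$ solution with $z=(\sqrt{57}-3)/4$. The strongest result is that
of Gregory, Parameswaran, Tasinato and Zavala \cite{GPTZ}, who obtained
every $z\geq1$, up to flux quantisation, for $d=1$ and $d=2$. Their
Li$_3$ solutions are smooth, but their Li$_4$ solutions have a singular
10-dimensional metric, inherited from the D4--D8 system. To our
knowledge, smooth compactifications with $d=2$ have been limited to a
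few isolated exponents, and no family with adjustable $z$ is known
for $d=3$.

In this paper we fill both gaps. We first return to the setting of
\cite{BDV} and show that a static, unwarped solution exists on
$S^3\times S^3$ when the torsion class $W_3$ is switched on. Its
Lorentz-breaking flux has the same structure as in the 11-dimensional
$z=2$ solutions of \cite{DG}, and the Romans mass moves the exponent to
an irrational value.

Our main result concerns 11-dimensional supergravity. \emph{For $d=2$
and $d=3$, and for every $z\geq1$, there is an explicit local solution
with an Li$_{d+2}$ factor. For a dense set of $z$ it extends to a
smooth compactification with quantised fluxes.} The range $z\geq1$ is
all that the null energy condition allows for the Lifshitz metric. The
only result we import is the consistency of the $S^4$ reduction to
seven dimensions \cite{NVV,CLPST}.

For $d=3$ we carry the method of \cite{GPTZ} over to seven dimensions:
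a massive form is combined with magnetic flux on a hyperbolic surface.
For $d=2$ the internal 3-manifold is a torus bundle with Sol geometry,
and the massive form is polarised so that the magnetic flux does not
contribute to its mass. Sol geometry with magnetic flux has appeared
before as a black hole horizon \cite{FFK}.

Section 2 collects the geometry we need. The IIA solution is derived in
section 3 and the 11-dimensional solutions in section 4. Section 5
summarises the results and lists what remains open.

\section{Lifshitz spaces and internal frames}

The line element of Li$_{d+2}$, with unit radius, is
\begin{equation}
\d s^2=-r^{2z}\d t^2+r^2\sum_{a=1}^d\d x_a^2+\frac{\d r^2}{r^2}\,.
\end{equation}
We use the frame $\theta^0=r^z\d t$, $\theta^a=r\,\d x_a$,
$\theta^r=\d r/r$, and abbreviate $\theta^{r0}=\theta^r\wedge\theta^0$
and $\Theta=\theta^1\wedge\dots\wedge\theta^d$. The forms $\theta^0$,
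$\theta^r$ and $\Theta$ are invariant under translations, rotations and
the Lifshitz scaling, and they obey
\begin{equation}
\d\theta^r=0\,,\qquad \d\theta^0=z\,\theta^{r0}\,,\qquad
\d\Theta=d\;\theta^r\wedge\Theta\,.
\end{equation}
The Ricci tensor is diagonal, with (no sums)
\begin{equation}
R^0{}_0=-z(z+d)\,,\qquad R^r{}_r=-(z^2+d)\,,\qquad R^a{}_a=-(z+d)\,.
\end{equation}
The one-form $\theta^0$ is co-closed and is an eigenform of the Hodge
Laplacian,
\begin{equation}\label{proca}
\d^\dagger\d\,\theta^0=-zd\;\theta^0\,.
\end{equation}

For a form $\alpha$ we set $\alpha\wedge\star\alpha=|\alpha|^2\vol$ and
$(\alpha^2)_{AB}=\iota_A\alpha\cdot\iota_B\alpha$. Every flux below is
a sum of monomials in an orthonormal frame, no two of which differ in
just one leg. Hence $(\alpha^2)_{AB}$ is diagonal and all off-diagonal
Einstein equations hold automatically. The entry $(\alpha^2)^A{}_A$ is
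the sum of the squared coefficients of the monomials that contain the
leg $A$, with a minus sign for those that contain $\theta^0$.

Our internal 3-manifolds carry orthonormal frames with
\begin{equation}\label{milnor}
\d e^1=n_1e^{23}\,,\qquad \d e^2=n_2e^{31}\,,\qquad \d e^3=n_3e^{12}\,,
\end{equation}
where $e^{ij}=e^i\wedge e^j$ and the $n_i$ are constant. Their Ricci
tensor is diagonal \cite{Milnor}, with
\begin{equation}\label{ric3}
R^1{}_1=\tfrac12\bigl[n_1^2-(n_2-n_3)^2\bigr]\qquad\text{and cyclic.}
\end{equation}

\section{A static solution in massive IIA}

\subsection{Type IIA supergravity}

We use the Einstein frame equations of \cite{BDV}, with Romans mass
$m$ and no sources. For $\phi=0$ and $H=F_2=0$ they reduce to
\begin{align}
&\d F_4=\d\star F_4=0\,,\qquad F_4\wedge F_4=0\,,\qquad
|F_4|^2=-5m^2\,,\label{IIAforms}\\
&R_{AB}=\tfrac12(F_4^2)_{AB}+m^2g_{AB}\,.\label{IIAeinstein}
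\end{align}
The last two conditions in (\ref{IIAforms}) are the $H$ equation and
the dilaton equation. The dilaton equation has been used to simplify
the trace terms in (\ref{IIAeinstein}).

\subsection{A half-flat $\SU(3)$-structure}

Take two identical squashed three-spheres with frames $e^i$ and
$\bar e^i$ obeying (\ref{milnor}), with $n_1=n_2=k$, $n_3=n$ and
$k>n>0$. On their product define
\begin{equation}
J=\sum_i e^i\wedge\bar e^i\,,\qquad
\Omega=\e^{-i\pi/4}\bigwedge_{j}(e^j+i\bar e^j)\,,\qquad
\omega=e^3\wedge\bar e^3\,.
\end{equation}
With sums over cyclic triples $(ijl)$, the real and imaginary parts of
$\Omega$ and the form $J$ satisfy
\begin{align}
&\sqrt2\,\Omega_R=e^{123}-\bar e^{123}
 +\sum(e^{jl}\wedge\bar e^i-e^i\wedge\bar e^{jl})\,,\nonumber\\
&\d J=\sum n_i(e^{jl}\wedge\bar e^i-e^i\wedge\bar e^{jl})\,,\qquad
\d(J\wedge J)=0\,,\\
&\d\Omega_R=0\,,\qquad
\d\Omega_I=\sqrt2\sum n_i\,e^{jl}\wedge\bar e^{jl}\,.\nonumber
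\end{align}
The structure is therefore half-flat: $W_4=W_5=0$, and $W_1,W_2$ are
imaginary, as in \cite{BDV}. The form $iW_2$ is proportional to the
primitive part of $\sum n_i e^i\wedge\bar e^i$, hence to $J-3\omega$.
So $\omega$ is a linear combination of the canonical forms $J$ and
$iW_2$. However, $\d J$ has no $e^{123}$ term and is not a multiple of
$\Omega_R$. Thus $W_3\neq0$.

\subsection{The Ansatz}

On the direct product Li$_4\times S^3\times S^3$ we take
\begin{align}
F_4&=f\,\theta^{r0}\wedge\Theta+q\,\d(\theta^0\wedge\omega)\nonumber\\
&=f\,\theta^{r0}\wedge\Theta+qz\,\theta^{r0}\wedge\omega
-qn\,\theta^0\wedge(e^{12}\wedge\bar e^3-e^3\wedge\bar e^{12})\,.
\end{align}
The first two terms are present in the Ansatz of \cite{BDV}. The last
one replaces the term $\theta^0\wedge\Omega_R$ used there.

The flux is closed, and $F_4\wedge F_4=0$ because every term contains
$\theta^0$. Since $\star_3\d e^3=ne^3$, the form $\omega$ is co-closed
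with Laplace eigenvalue $2n^2$. Together with (\ref{proca}) this gives
$\d^\dagger F_4=2q(n^2-z)\,\theta^0\wedge\omega$, so we set
\begin{equation}
n^2=z\,.
\end{equation}
The Einstein and dilaton equations then read
\begin{align}
(00):\quad&-z(z+2)=m^2-\tfrac12(f^2+q^2z^2+2q^2z)\,,\nonumber\\
(rr):\quad&-(z^2+2)=m^2-\tfrac12(f^2+q^2z^2)\,,\nonumber\\
(aa):\quad&-(z+2)=m^2-\tfrac12f^2\,,\nonumber\\
(33):\quad&\tfrac12z=m^2-\tfrac12q^2(z^2+z)\,,\\
(11),(22):\quad&nk-\tfrac12z=m^2-\tfrac12q^2z\,,\nonumber\\
(\phi):\quad&f^2+q^2z^2+2q^2z=5m^2\,.\nonumber
\end{align}
The second sphere gives the same equations as the first.

\subsection{Solving the equations}

The differences $(rr)-(00)$ and $(aa)-(rr)$ both give $q^2=2(z-1)/z$.
Combining $(00)$ with $(\phi)$ gives $m^2=\tfrac23z(z+2)$, whereas
$(33)$ gives $m^2=z^2+\tfrac12z-1$. These agree if $2z^2-5z-6=0$.
Equations $(aa)$ and $(11)$ then fix $f$ and $k$, and we obtain
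\begin{equation}
\begin{gathered}
z=\frac{5+\sqrt{73}}4\,,\qquad n=z^{1/2}\,,\qquad k=z^{3/2}\,,\\
m^2=3z+2\,,\qquad f^2=8(z+1)\,,\qquad q^2=\frac{2(z-1)}z\,.
\end{gathered}
\end{equation}
All parameters are real, and $k>n$ as assumed.

The only quantised fluxes are the Romans mass $N_0$ and the flux $N_6$
of $\star F_4$ through $S^3\times S^3$. Restoring the string frame
radius $L$ and the coupling $g_s$ by the two scaling symmetries of the
theory, we have $N_0\propto1/(g_sL)$ and $N_6\propto L^5/g_s$ in string
units. Any positive integers are therefore allowed, with
\begin{equation}
L\propto(N_6/N_0)^{1/6}\,,\qquad g_s\propto N_0^{-5/6}N_6^{-1/6}\,.
\end{equation}
The solution is weakly curved and weakly coupled for $N_6\gg N_0$.

\section{Solutions with arbitrary $z$ in 11d supergravity}

\subsection{The seven-dimensional theory}

Every solution of 7-dimensional $\SO(5)$ gauged supergravity lifts to a
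solution of 11-dimensional supergravity \cite{NVV,CLPST}. We need only
the U$(1)^2$-invariant sector \cite{LM}. It contains two gauge fields
$A_i$ with field strengths $F_i$, a three-form $S_{(3)}$ and two
scalars $X_i>0$. With $X_0=(X_1X_2)^{-2}$, and omitting the scalar
kinetic terms, the Lagrangian is (see eqs.~(2.1) and (2.2) of
\cite{CFGS}, where $g=1$)
\begin{align}
\mathcal L={}&(R-V)\vol_7-\tfrac12\sum_iX_i^{-2}\star F_i\wedge F_i
-\tfrac12X_0\star S_{(3)}\wedge S_{(3)}\nonumber\\
&+\frac1{2g}\bigl(S_{(3)}\wedge\d S_{(3)}
-2S_{(3)}\wedge F_1\wedge F_2
+A_1\wedge F_1\wedge F_2\wedge F_2\bigr)\,,\\
V={}&g^2\bigl[\tfrac12X_0^2-4X_1X_2-2X_0(X_1+X_2)\bigr]\,.\nonumber
\end{align}
The 11-dimensional metric is
\begin{equation}\label{uplift}
\d s_{11}^2=\Delta^{1/3}\d s_7^2+g^{-2}\Delta^{-2/3}
\Bigl(X_0^{-1}\d w_0^2+\sum_iX_i^{-1}|\d w_i-igA_iw_i|^2\Bigr)\,,
\end{equation}
where $(w_0,w_1,w_2)$ lies on the unit sphere in
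$\mathbb R\oplus\mathbb C\oplus\mathbb C$ and
$\Delta=X_0w_0^2+\sum_iX_i|w_i|^2$. The four-form $G_4$ is given in
eq.~(2.6) of \cite{DGKV}. It is a gauge-invariant expression in the
7-dimensional fields and the sphere coordinates, and is smooth where
$\Delta>0$.

We take the scalars constant and define
\begin{equation}
\xi_i=gX_i\,,\qquad\mu=gX_0\,,\qquad f_i=F_i/X_i\,,\qquad
S=X_0^{1/2}S_{(3)}\,.
\end{equation}
Any three positive numbers $\xi_1,\xi_2,\mu$ can be realised, with
$g^5=\mu\,\xi_1^2\xi_2^2$. The form equations are $\d f_i=0$ and
\begin{equation}\label{forms7}
\d S=\mu\star S+f_1\wedge f_2\,,\qquad
\d\star f_1=-f_2\wedge\star S\,,\qquad
\d\star f_2=-f_1\wedge\star S\,.
\end{equation}
In the last two we used the first to eliminate $\d S$. With
$\Phi=|f_1|^2+|f_2|^2$, the Einstein equation is
\begin{equation}\label{einstein7}
R_{AB}=\lambda\,g_{AB}+\tfrac12\bigl(f_1^2+f_2^2+S^2\bigr)_{AB}\,,
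\qquad 5\lambda=V-\tfrac12\Phi-|S|^2\,.
\end{equation}
The scalar equations are
\begin{equation}
4\xi_1\xi_2-2\mu\xi_1-4\mu\xi_2+2\mu^2+|f_1|^2+|S|^2=0
\end{equation}
and the same with $1\leftrightarrow2$.

It is convenient to treat $\lambda$ as an independent unknown. Taking
linear combinations, its definition and the two scalar equations are
equivalent to
\begin{align}
\mu(\xi_1+\xi_2)&=\tfrac12\mu^2-\lambda\,,\label{sum}\\
\mu(\xi_1-\xi_2)&=\delta\equiv\tfrac12\bigl(|f_2|^2-|f_1|^2\bigr)\,,
\label{diff}\\
4\xi_1\xi_2&=-\tfrac12\mu^2-3\lambda-\tfrac12\Phi-|S|^2\,.\label{prod}
\end{align}
The first two determine $\xi_1$ and $\xi_2$, and the third is then a
constraint. Both $\xi_i$ are positive if $\mu>0$ and the right hand
sides of (\ref{sum}) and (\ref{prod}) are positive.

\subsection{Li$_4$ from a Sol manifold}

\subsubsection*{The Ansatz}

We take Li$_4\times M_3$, where $M_3$ has a frame (\ref{milnor}) with
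$n_3=0$ and $n_1>0>n_2$. The orientation is
$\theta^{r0}\wedge\Theta\wedge e^{123}$. The fluxes are
\begin{equation}
f_i=p_i\,e^{12}\,,\qquad
S=q\bigl(\mu\,\Theta\wedge e^1+2\,\theta^0\wedge e^{23}
-n_1\,\theta^{r0}\wedge e^1\bigr)\,,
\end{equation}
and we write $P=p_1^2+p_2^2$. One finds
\begin{align}
\star S&=q\bigl(2\,\theta^r\wedge\Theta\wedge e^1+n_1\Theta\wedge e^{23}
+\mu\,\theta^{r0}\wedge e^{23}\bigr)\,,\\
\d S&=q\bigl(2\mu\,\theta^r\wedge\Theta\wedge e^1
+\mu n_1\Theta\wedge e^{23}+(2z-n_1^2)\,\theta^{r0}\wedge e^{23}\bigr)\,.
\end{align}
The $f_i$ are closed and co-closed, and
$f_1\wedge f_2=f_i\wedge\star S=0$. So the form equations
(\ref{forms7}) hold if
\begin{equation}\label{mass4}
\mu^2+n_1^2=2z\,.
\end{equation}
The Einstein equations are
\begin{align}
(00):\quad&-z(z+2)=\lambda-\tfrac12q^2(4+n_1^2)\,,\nonumber\\
(rr):\quad&-(z^2+2)=\lambda-\tfrac12q^2n_1^2\,,\nonumber\\
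(aa):\quad&-(z+2)=\lambda+\tfrac12q^2\mu^2\,,\nonumber\\
(11):\quad&\tfrac12(n_1^2-n_2^2)
=\lambda+\tfrac12P+\tfrac12q^2(\mu^2-n_1^2)\,,\\
(22):\quad&\tfrac12(n_2^2-n_1^2)=\lambda+\tfrac12P-2q^2\,,\nonumber\\
(33):\quad&-\tfrac12(n_1-n_2)^2=\lambda-2q^2\,.\nonumber
\end{align}

\subsubsection*{Solving the equations}

Given (\ref{mass4}), the three external equations are equivalent to
\begin{equation}
q^2=z-1\,,\qquad\lambda=-(z+2)-\tfrac12q^2\mu^2\,.
\end{equation}
The combinations $(11)+(22)$, $(11)-(22)$ and $(22)-(33)$ then give
\begin{equation}
P=(z+1)(z+2)\,,\qquad zn_1^2=z^2+z-2+n_2^2\,,\qquad
n_2^2-n_1n_2=\tfrac12P\,.
\end{equation}
In terms of $u=n_2^2$ the last equation becomes
\begin{equation}\label{ueq}
u+\sqrt{u\,(z^2+z-2+u)/z}=\tfrac12(z+1)(z+2)\,.
\end{equation}
For $z\geq1$ the left hand side increases from $0$ to $\infty$ with
$u$. There is thus exactly one positive solution, namely
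\begin{equation}
u=\frac{z(z+1)^2(z+2)}
{2\bigl(z^2+2z-1+\sqrt{3z^3+3z^2-3z+1}\,\bigr)}\,.
\end{equation}
Define $Y=\tfrac12z\mu^2$. Equation (\ref{mass4}) says that
\begin{equation}
Y=\tfrac12(u_*-u)\,,\qquad u_*=z^2-z+2\,.
\end{equation}
We have $\Phi=P$ and $|S|^2=q^2(\mu^2-4-n_1^2)$, so (\ref{sum}) and
(\ref{prod}) become
\begin{equation}\label{xi4}
\mu(\xi_1+\xi_2)=z+2+Y\,,\qquad
4\xi_1\xi_2=\tfrac12(z+2)(3z+1)-Y\,.
\end{equation}
These are compatible with (\ref{diff}) precisely when
\begin{equation}\label{delta4}
\delta^2=\frac{z+2}{z}\Bigl[Y^2-(z+1)Y+z(z+2)\Bigr]\,.
\end{equation}
The remaining parameters are then
\begin{equation}
\xi_{1,2}=\frac{z+2+Y\pm\delta}{2\mu}\,,\qquad
p_{1,2}^2=\tfrac12P\mp\delta\,.
\end{equation}

\subsubsection*{Reality for all $z\geq1$}

Four inequalities have to be checked.
\begin{enumerate}
\item $\mu^2>0$. At $u=u_*$ the left hand side of (\ref{ueq}) equals
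$u_*+\sqrt{2zu_*}$. Both $2z$ and $u_*$ are at least $z+1$, so this is
at least $z^2+3$. That exceeds $\tfrac12(z+1)(z+2)$, because
$z^2-3z+4>0$. Hence $u<u_*$ and $0<Y<\tfrac12u_*$.
\item $\xi_i>0$. This follows from (\ref{xi4}) and
$u_*<(z+2)(3z+1)$.
\item $\delta^2>0$. The quadratic in (\ref{delta4}) has discriminant
$(z+1)^2-4z(z+2)<0$. We choose $\delta>0$.
\item $p_i^2>0$. The condition $\delta^2<P^2/4$ is equivalent to
\begin{equation}
Y(Y-z-1)<\tfrac14z(z-1)(z+2)(z+3)\,.
\end{equation}
From $Y<\tfrac12u_*$ we get $Y-z-1<\tfrac12z(z-3)$. For $z\leq3$ the
left hand side is thus negative. For $z>3$ it is less than
$\tfrac14u_*z(z-3)$, and $u_*<(z-1)(z+2)$.
\end{enumerate}
We conclude that there is a real solution for every $z\geq1$. A simple
example is
\begin{equation}
\begin{gathered}
z=3\,,\qquad n_1=-n_2=\sqrt5\,,\qquad\mu=1\,,\qquad q^2=2\,,\\
\xi_{1,2}=\tfrac14(13\pm5\sqrt3)\,,\qquad
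p_{1,2}^2=10\mp\tfrac52\sqrt3\,.
\end{gathered}
\end{equation}

\subsection{Li$_5$ from a Riemann surface}

\subsubsection*{The Ansatz}

Now take Li$_5\times\Sigma$, where $\Sigma$ has constant Gauss
curvature $\kappa$ and area form $v$. The orientation is
$\theta^{r0}\wedge\Theta\wedge v$. The fluxes are
\begin{equation}
f_1=p_1v+qp_2\,\theta^{r0}\,,\qquad f_2=p_2v+qp_1\,\theta^{r0}\,,\qquad
S=q\bigl(\mu\,\Theta+3\,\theta^0\wedge v\bigr)\,,
\end{equation}
and again $P=p_1^2+p_2^2$. One finds
\begin{align}
\star S&=q\bigl(3\,\theta^r\wedge\Theta+\mu\,\theta^{r0}\wedge v\bigr)\,,
&\d S&=3q\bigl(\mu\,\theta^r\wedge\Theta+z\,\theta^{r0}\wedge v\bigr)\,,
\nonumber\\
\star f_1&=p_1\,\theta^{r0}\wedge\Theta-qp_2\,\Theta\wedge v\,,
&f_1\wedge f_2&=qP\,\theta^{r0}\wedge v\,.
\end{align}
Hence $\d\star f_1=-3qp_2\,\theta^r\wedge\Theta\wedge v=-f_2\wedge\star S$,
and similarly for $f_2$. The three-form equation holds if
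\begin{equation}\label{mass5}
\mu^2+P=3z\,.
\end{equation}
The Einstein equations are
\begin{align}
(00):\quad&-z(z+3)=\lambda-\tfrac12q^2(9+P)\,,\nonumber\\
(rr):\quad&-(z^2+3)=\lambda-\tfrac12q^2P\,,\nonumber\\
(aa):\quad&-(z+3)=\lambda+\tfrac12q^2\mu^2\,,\\
(\Sigma):\quad&\kappa=\lambda+\tfrac12P-\tfrac92q^2\,.\nonumber
\end{align}

\subsubsection*{Solving the equations}

Define $Y=\tfrac12(1+q^2)\mu^2$ and $Z=\tfrac12z(2z+1)$. Given
(\ref{mass5}), the Einstein equations are equivalent to
\begin{equation}
q^2=\tfrac23(z-1)\,,\qquad\lambda=-(z+3)-\tfrac12q^2\mu^2\,,\qquad
\kappa=-\tfrac52z-Y\,.
\end{equation}
So $\Sigma$ is hyperbolic. The flux norms are
\begin{equation}
\Phi=(1-q^2)P\,,\qquad|S|^2=q^2(\mu^2-9)\,,\qquad
\delta=\tfrac12(1+q^2)(p_2^2-p_1^2)\,.
\end{equation}
In (\ref{prod}) the terms with $\mu^2$ cancel, and we are left with
\begin{equation}
\mu(\xi_1+\xi_2)=z+3+Y\,,\qquad 4\xi_1\xi_2=\tfrac12(2z+1)(z+6)\,.
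\end{equation}
Since $\mu^2=6Y/(2z+1)$, compatibility with (\ref{diff}) requires
\begin{equation}\label{quadric}
\delta^2=Y^2-(z+12)Y+(z+3)^2\,.
\end{equation}
The remaining parameters are
\begin{equation}
\xi_{1,2}=\frac{z+3+Y\pm\delta}{2\mu}\,,\qquad
p_{1,2}^2=\frac{3\,(Z-Y\mp\delta)}{2z+1}\,.
\end{equation}
The $\xi_i$ are positive whenever $Y>0$. Every point on the surface
(\ref{quadric}) with
\begin{equation}\label{real5}
z\geq1\,,\qquad Y>0\,,\qquad|\delta|\leq Z-Y
\end{equation}
is therefore a real solution. We exhibit two curves of such points,
which together cover all $z\geq1$.

\subsubsection*{Equal fluxes: $1\leq z\leq6$}

For $\delta=0$ the roots of (\ref{quadric}) are
\begin{equation}
Y_\pm=\tfrac12\Bigl(z+12\pm\sqrt{3(36-z^2)}\Bigr)\,,\qquad
Y_+Y_-=(z+3)^2\,.
\end{equation}
We take $Y=Y_->0$ and must show that $Y_-<Z$. For $2<z\leq6$ we have
$Y_-\leq z+3<Z$, because $Z-z-3=\tfrac12(z-2)(2z+3)$. For
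$1\leq z\leq2$ we have $Y_+\geq\tfrac12(13+\sqrt{96})>11$. Then
$Y_-<(z+3)^2/11<Z$, because $20z^2-z-18>0$.

\subsubsection*{One magnetic flux: $z\geq4$}

For $p_1=0$ we have $\delta=Z-Y$, and (\ref{quadric}) becomes linear
in $Y$. Its solution is
\begin{equation}
Y=\frac{(z-2)(2z+3)(2z^2+3z+6)}{8(z^2-6)}\,,\qquad
\delta=\frac{4z^4-45z^2+36}{8(z^2-6)}\,.
\end{equation}
Both are positive for $z\geq4$, so (\ref{real5}) holds.

\subsection{Compactness and flux quantisation}

The $X_i$ are positive constants, so $\Delta>0$ everywhere and the
lift (\ref{uplift}) is locally smooth for every $z$. It has the full
Lifshitz symmetry. For $d=2$ the metric is a static warped product.
For $d=3$ it is stationary, since $A_i$ has a term along $\theta^0$.
In both cases $t$ is a time function, so there are no closed timelike
curves.

Let $B$ be a compact quotient of $M_3$ or $\Sigma$. The solution is
globally defined when the $gA_i$ are connections on line bundles $L_i$
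over $B$. The internal space $M$ is then the $S^4$ bundle of
$\mathbb R\oplus L_1\oplus L_2$, a closed smooth manifold. We show that
this can be arranged for a dense set of $z$. We use the fact that a
non-constant real analytic function on an interval takes rational
values on a dense subset. From now on $p_i\geq0$.

\subsubsection*{The Sol manifold}

With $\ell=\sqrt{-n_1n_2}$, a frame obeying (\ref{milnor}) is
\begin{equation}
e^1=\sqrt{n_1}\,(\e^{\ell y}\d y_1+\e^{-\ell y}\d y_2)\,,\quad
e^2=-\sqrt{-n_2}\,(\e^{\ell y}\d y_1-\e^{-\ell y}\d y_2)\,,\quad
e^3=\d y\,.
\end{equation}
It is invariant under translations of $(y_1,y_2)$ and under
\begin{equation}
(y_1,y_2,y)\to(\e^{-\ell y_0}y_1,\ \e^{\ell y_0}y_2,\ y+y_0)\,.
\end{equation}
Choose $y_0$ such that $2\cosh\ell y_0$ is an integer larger than 2.
The action on $(y_1,y_2)$ is then conjugate to an element of
SL$(2,\mathbb Z)$ and preserves a lattice. The quotient $B$ is a torus
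bundle over a circle. The lattice can be rescaled, so the area
$\mathcal A$ of the fibre is free.

The fibre generates $H_2(B,\mathbb Z)$, and the Chern numbers on it are
$\xi_ip_i\mathcal A/2\pi$. We can choose $\mathcal A$ to make both of
them even integers if and only if
$\varrho=\xi_1p_1/(\xi_2p_2)$ is rational. The function $\varrho(z)$ is
real analytic on $[1,\infty)$. At $z=1$ one has $Y=\tfrac14$ and
$\delta=\tfrac14\sqrt{123}$, so that
\begin{align}
\varrho(1)^2&=\Bigl(\frac{13+\sqrt{123}}{13-\sqrt{123}}\Bigr)^2\,
\frac{12-\sqrt{123}}{12+\sqrt{123}}\approx6.3\,,\nonumber\\
\varrho(3)^2&=\Bigl(\frac{13+5\sqrt3}{13-5\sqrt3}\Bigr)^2\,
\frac{4-\sqrt3}{4+\sqrt3}\approx9.9\,.
\end{align}
Hence $\varrho$ is not constant, and it is rational on a dense subset
of $[1,\infty)$.

\subsubsection*{The Riemann surface}

A surface of genus $\gamma$ has area $2\pi(2\gamma-2)/|\kappa|$. The
Chern numbers are $(2\gamma-2)\varrho_i$, where
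$\varrho_i=\xi_ip_i/|\kappa|$ is given by
\begin{equation}
\varrho_{1,2}^2=\frac{(z+3+Y\pm\delta)^2\,(Z-Y\mp\delta)}
{8Y\,(\tfrac52z+Y)^2}\,.
\end{equation}
If both $\varrho_i$ are rational, a suitable genus makes the Chern
numbers even integers. On each of our two curves this is a single
condition.

For equal fluxes, $\varrho_1=\varrho_2$ is continuous on $[1,6]$ and
analytic in the interior. Its square is $45/196$ at $z=3$ and $15/64$
at $z=6$, so it is not constant. For one magnetic flux,
$\varrho_1=0$, while $\varrho_2$ is positive and analytic on
$[4,\infty)$. At large $z$ we have $Y\sim\delta\sim\tfrac12z^2$ and
$Y-\delta\sim\tfrac12z$, so $\varrho_2\to0$ and it is not constant
either. The allowed exponents are again dense in $[1,\infty)$.

\subsubsection*{The four-form}

The tangent bundle of $M$ is stably the pull-back of
$TB\oplus L_1\oplus L_2$. Since the Chern numbers are even we can take
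the $L_i$ to be squares of line bundles, and then $M$ is spin. Because
$\dim B\leq3$, the Gysin sequence gives $H^4(M,\mathbb Z)=\mathbb Z$,
measured on the $S^4$ fibre. For the same reason the class $p_1(M)/2$,
which is pulled back from $B$, vanishes. The flux quantisation law
\cite{Witten} thus imposes a single condition. After rescaling the
metric by $L^2$ and $G_4$ by $L^3$, it reads \cite{CFGS}
\begin{equation}
N=\frac{L^3}{\pi g^3\ell_p^3}\in\mathbb N\,.
\end{equation}
For $d=2$ the form $G_4$ has no term along the volume form of Li$_4$,
so $\star G_4$ has no flux through $M$.

The condition on $N$ fixes $L$ and does not restrict $z$. At fixed $z$
and topology, all lengths grow as $N^{1/3}\ell_p$. The supergravity
approximation is therefore arbitrarily good at large $N$.

\section{Discussion}

We have established the following.
\begin{itemize}
\item Massive IIA supergravity has a smooth, static and unwarped Li$_4$
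solution on a half-flat $\SU(3)$-structure manifold, with
$z=(5+\sqrt{73})/4$. The nogo result of \cite{BDV} thus depends on its
restriction of the torsion classes.
\item 11-dimensional supergravity has Li$_4$ solutions for every
$z\geq1$. For a dense set of $z$ they are smooth compactifications with
quantised fluxes. This gives the range of exponents of \cite{GPTZ}
without singularities.
\item The same holds for Li$_5$, the case relevant to three spatial
dimensions, where to our knowledge only isolated exponents were known.
\end{itemize}

Reference \cite{BDV} offered two possible explanations for its negative
result: the wrong massive modes had been excited, or the scalars had to
run. Our solutions support the first, since all their scalars are
constant.

The Li$_5$ solutions with equal fluxes have $X_1=X_2$ and $F_1=F_2$, so
they solve minimal 7-dimensional gauged supergravity. That theory is
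also a consistent truncation of massive IIA around its supersymmetric
AdS$_7$ vacua \cite{PRT}. Hence massive IIA has Li$_5$ solutions for
$1\leq z\leq6$, although with the brane sources of those vacua.

Several questions remain open. We have not analysed supersymmetry or
stability, and some of these backgrounds may well be unstable. We have
not decided whether a prescribed value such as $z=2$ belongs to the
quantised set. Our smooth IIA solution has a single exponent, and we do
not know a smooth IIA family with adjustable $z$. Finally, the
11-dimensional solutions live in the same 7-dimensional theory as the
supersymmetric flows of wrapped M5-branes \cite{MN}. One can therefore
look for flows from AdS$_7$ to these fixed points, and for black holes,
by solving ordinary differential equations.

\end{document}
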